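\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf #1:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\Xn}{X^{[n]}}
\newcommand{\Xk}{X^{[k]}}
\newcommand{\Xl}{X^{[l]}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sW}{\mathsf{W}}
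\newcommand{\sE}{\mathsf{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\CC}{\mathbb{C}}

\title{On the cohomology of the tensor powers of the tangent bundle
on the punctual Hilbert scheme of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\small For every smooth complex projective surface $X$
we compute $\HH^i(\Xn,T^{\otimes a}\otimes\Omega^{\otimes b})$, with its
symmetric group action, in the range $i+a+b<n$. When $p_g=0$ and $n$ is large
we obtain all degrees. We also give a closed formula for the cohomology of every
Schur functor $\Sy_\lambda T$ on the hyperk\"ahler manifolds of $K3^{[n]}$ or
generalized Kummer type of dimension $2n\ge4|\lambda|$.}

\medskip\noindent
Running head: Tensor bundles on the Hilbert scheme of a surface

\section{Introduction}

Throughout, $X$ is a connected smooth projective surface over $\CC$, with
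canonical bundle $\omega$, irregularity $q$ and geometric genus $p_g$. Its
subschemes of length $n\ge1$ form a smooth projective variety $\Xn$ of dimension
$2n$ \cite{Fo}. Write $\Xi\subset\Xn\times X$ for the universal subscheme and
$\cI_n$ for its ideal.

The variety $\Xn$ carries two kinds of natural vector bundles. A bundle $F$ on
$X$, pulled back to $\Xi$ and pushed down to $\Xn$, gives the tautological bundle
$F^{[n]}$. There are also the tangent bundle $T$ and its dual $\Omega$. One would
like to express the cohomology of all tensor constructions on these bundles in
terms of $X$. On the tautological side, Danila proved in \cite{D1} that
\[
\HH^*(\Xn,L^{[n]})=\Sy^{n-1}\HH^*(X,\cO)\otimes\HH^*(X,L)
\]
for a line bundle $L$, and studied $\Sy^2L^{[n]}$ in \cite{D2}. Scala \cite{Sc}
and Krug \cite{K1} continued this work. Here and below, symmetric powers of
graded spaces follow the Koszul sign rule; for instance
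$\HH^*(\Xn,\cO)=\Sy^n\HH^*(X,\cO)$.

Our subject is the tangent side, that is, the groups
\[
\HH^*(\Xn,T^{\otimes a}\otimes\Omega^{\otimes b})
\]
as representations of $\fS_a\times\fS_b$. They contain the cohomology of all the
bundles $\Sy_\lambda T\otimes\Sy_\mu\Omega$. Hodge theory gives the exterior
powers of $\Omega$ (G\"ottsche--Soergel \cite{GS}) and of $T$ (Fu \cite{Fu}; see
also \cite{BFK}), but it does not reach the other Schur functors. For these we
know only of isolated results, such as those of Gavran \cite{Ga} and Bottini
\cite{Bo} on the deformations of the tangent bundle of hyperk\"ahler fourfolds.

\medskip
The answer is a sum over permutations, with one factor for each cycle. For
$c\ge1$ and $0\le r\le c$, define the graded vector space
\begin{equation}\label{eq:H}
\sH_{c,r}=\bigoplus_{p=0}^{\min(c,2)}\HH^*(X,\Omega_X^p\otimes\omega^{-r})[p-c].
\end{equation}
Thus $\HH^j(X,\Omega_X^p\otimes\omega^{-r})$ sits in degree $j+c-p$. Put $k=a+b$.
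If $z$ is a cycle of a permutation $\sigma\in\fS_k$, fixed points included, let
$c(z)$ be its length and $r(z)$ the number of its elements that are $\le a$. Set
\begin{equation}\label{eq:W}
\sW^{a,b}=\bigoplus_{\sigma\in\fS_k}\ \bigotimes_{z\text{ cycle of }\sigma}
\sH_{c(z),r(z)}.
\end{equation}
An element $g\in\fS_a\times\fS_b$ acts on
$\sW^{a,b}[-k]=\bigoplus_\sigma\bigotimes_z\sH_{c(z),r(z)}[-c(z)]$ as follows: it
sends the summand of $\sigma$ to that of $g\sigma g^{-1}$, and the factor of $z$
identically to the factor of $g(z)$, with the Koszul sign rule. We give
$\sW^{a,b}$ this action multiplied by the signature.

\begin{thm}[$i+a+b<n$]\label{thm:stable}
For every surface $X$ there is an isomorphism of representations of
$\fS_a\times\fS_b$
\begin{equation}\label{eq:main}
\HH^*(\Xn,T^{\otimes a}\otimes\Omega^{\otimes b})\simeq
\Sy^n\HH^*(X,\cO)\otimes\sW^{a,b}
\end{equation}
in each degree $i$ such that $i+a+b<n$.
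\end{thm}

This range is within one of the best possible (Remark \ref{rem:range}).

\begin{thm}[$p_g=0$]\label{thm:pg}
If $p_g=0$ and $n\ge2(a+b)+q$, then \eqref{eq:main} holds in all degrees.
\end{thm}

For symmetric powers only the odd cycles remain:

\begin{cor}\label{cor:sym}
In the ranges of Theorems \ref{thm:stable} and \ref{thm:pg}, with $a+b=k$,
\[
\HH^*(\Xn,\Sy^kT)\simeq\Sy^n\HH^*(X,\cO)\otimes
\bigoplus_{m_1+3m_3+5m_5+\cdots=k}\ \bigotimes_{c\text{ odd}}\Sy^{m_c}\sH_{c,c}.
\]
The same formula holds for $\Sy^k\Omega$, with $\sH_{c,0}$ in place of
$\sH_{c,c}$.
\end{cor}

When $\omega$ is trivial we again obtain all degrees, and the result extends to
the two series of hyperk\"ahler manifolds of Beauville \cite{Be}. Let $\sW^k$ be
the graded representation of $\fS_k$ defined as in \eqref{eq:W}, where the factor
of a cycle of length $c$ is now a graded space with Poincar\'e polynomial $h_c$:
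\[
\begin{array}{lll}
K3^{[n]}\text{ type:}& h_1=21t+t^3,& h_c=t^{c-2}(1+22t^2+t^4)\quad(c\ge2),\\[2pt]
\text{Kummer type:}& h_1=5t+4t^2+t^3,& h_c=t^{c-2}(1+t)^4\quad(c\ge2).
\end{array}
\]
For a partition $\lambda$ of $k$, let $Q_\lambda(t)$ be the graded multiplicity
in $\sW^k$ of the irreducible representation indexed by $\lambda$. This
polynomial does not depend on $n$.

\begin{thm}[hyperk\"ahler case]\label{thm:hk}
Let $\lambda$ be a partition of $k\ge1$ and $Y$ a compact hyperk\"ahler manifold
of dimension $2n$. Suppose that $Y$ is of $K3^{[n]}$ type and $n\ge2k-1$, or of
generalized Kummer type and $n\ge2k$. Then
\[
\sum_i\dim\HH^i(Y,\Sy_\lambda T_Y)\,t^i=
\frac{Q_\lambda(t)-t^{2n+2}\,Q_\lambda(t^{-1})}{1-t^2}.
\]
\end{thm}

In the $K3^{[n]}$ case, for example, $Q_{(2)}=210t^2+21t^4$ and
$Q_{(3)}=t+1352t^3+211t^5$.

\begin{cor}\label{cor:parity}
Let $Y$ be of $K3^{[n]}$ type and let $i+k$ be odd. If $n\ge2k-1$ or $n>i+k$,
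then $\HH^i(Y,T_Y^{\otimes k})=0$. In particular, a direct summand of
$T_Y^{\otimes j}$ is infinitesimally rigid when $n\ge2j+2$, and has no
self-extensions of odd degree when $n\ge4j-1$.
\end{cor}

The proofs exchange the number $n$ of points with the number $k$ of tensor
factors. The fibre of $T$ at $Z$ is the traceless part of $\Ext^1(I_Z,I_Z)$, so
tensor powers of $T$ are governed by the $k$-fold product $\cI_n^{\boxtimes k}$
on $\Xn\times X^k$. Let $\Phi_k:D(\Xk)\to D_{\fS_k}(X^k)$ be the
Bridgeland--King--Reid--Haiman equivalence. In Section \ref{sec:inc} we prove:

\begin{thm}\label{thm:inc}
Let $\cK_{n,k}$ be the ideal of the reduced incidence variety
\[
\Gamma=\{(Z,W):Z\cap W\ne\emptyset\}\subset\Xn\times\Xk.
\]
Then $\Phi_k(\cK_{n,k})\simeq\cI_n^{\boxtimes k}$ on $\Xn\times X^k$, and
$\Phi_n(\cK_{n,k})\simeq\cI_k^{\boxtimes n}$ on $X^n\times\Xk$.
\end{thm}

After this exchange, $n$ appears only as the exponent of a symmetric power
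$\Sy^n\Ext^*(I_W,I_{W'})$ with $W,W'\in\Xk$. Section \ref{sec:passage} shows that
in degrees $<n$ only the diagonal $W=W'$ contributes. Section \ref{sec:main}
deduces Theorems \ref{thm:stable} and \ref{thm:pg}; the semismallness of the
Hilbert--Chow map ensures that no degrees are lost in returning to $X^k$. Theorem
\ref{thm:hk} is proved in Section \ref{sec:hk}.

Several steps have precedents. For $k=1$, the complex of Section
\ref{sec:passage} was computed for K3 surfaces in \cite{Ad,MM}, for abelian
surfaces in \cite{Me}, and for $p_g=q=0$ in \cite{KS}. Its link with deformations
of the Hilbert scheme appears in \cite{MM,BFR}. Krug \cite{K2} used the symmetric
powers $\Sy^n\Ext^*$ to prove that box powers of universal families give fully
faithful functors; his result applies to $\cI_k^{\boxtimes n}$ when $p_g=q=0$.
Numerical exchanges of the type $n\leftrightarrow k$ are known from Macdonald
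theory \cite{GHT} and from Donaldson--Thomas theory \cite{Ar}.

\medskip
The method also allows tautological coefficients. For a vector bundle $F$ on $X$
there is a canonical map $\HH^*(X,F)\to\HH^*(\Xn,F^{[n]})$. In Section
\ref{sec:taut} we prove:

\begin{thm}[tautological coefficients]\label{thm:taut}
Let $V=T^{\otimes a}\otimes\Omega^{\otimes b}$ and $k=a+b$, and let
$F_1,\dots,F_m$ be vector bundles on $X$. The cup product
\[
\HH^*(\Xn,V)\otimes\bigotimes_{j=1}^m\HH^*(X,F_j)\longrightarrow
\HH^*\Bigl(\Xn,V\otimes\bigotimes_{j=1}^mF_j^{[n]}\Bigr)
\]
is bijective in degrees $i<n-k-m$. It is bijective in all degrees if $p_g=0$ and
$n\ge2k+m+q$.
\end{thm}

So in these ranges
$\HH^*(\Xn,V\otimes\Sy^mL^{[n]})=\HH^*(\Xn,V)\otimes\Sy^m\HH^*(X,L)$, a formula
of Danila's type with coefficients in any tensor bundle. The question behind
\cite{D2}, on sections of Donaldson's determinant bundle, is not treated here.

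\section{The incidence ideal on $\Xn\times\Xk$}\label{sec:inc}

This section proves Theorem \ref{thm:inc}. From now on $D(-)$ is the bounded
derived category of coherent sheaves. Direct images, inverse images, tensor
products, duals and fibres are derived.

Let $B^k$ be the reduced fibre product of $\Xk$ and $X^k$ over $\Sy^kX$, with
projections
\[
\Xk\xleftarrow{\ \pi\ }B^k\xrightarrow{\ \rho\ }X^k.
\]
We use four known facts. The first three are due to Haiman and
Bridgeland--King--Reid; see \cite{Sc} for the passage from the affine plane to an
arbitrary surface.

\begin{itemize}
\item[(a)] The variety $B^k$ is Gorenstein of dimension $2k$, and $\pi$ is finite
and flat \cite{H1}. In particular the relative dualizing sheaves $\omega_\pi$ and
$\omega_\rho$ are $\fS_k$-equivariant line bundles.
\item[(b)] The functor $\Phi_k=\rho_*\pi^*$ is an equivalence \cite{BKR,H2}. It
remains one after taking the product with a smooth projective variety of
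parameters. Its inverse is its left adjoint,
\begin{equation}\label{eq:inv}
\Phi_k^{-1}(\mathcal F)=
\bigl(\pi_*(\rho^*\mathcal F\otimes\omega_\pi)\bigr)^{\fS_k}.
\end{equation}
\item[(c)] We have $\Phi_k(\cO)=\cO$. On $X\times\Xk$, the functor $\Phi_k$ takes
the inclusion $\cI_k\subset\cO$ to the inclusion of the ideal of the reduced
subscheme $\bigcup_i\{x=y_i\}\subset X\times X^k$ \cite{H2}. These $k$ subvarieties
are transversal, so their ideal is $\cI_1^{\boxtimes k}$.
\item[(d)] The subschemes of length $r\ge1$ supported at a given point form a
variety of dimension $r-1$ \cite{Bri}.
\end{itemize}

Thus (c) is the case $n=1$ of the theorem. We reduce to it by a depth argument.
Put $\cK=\Phi_k^{-1}(\cI_n^{\boxtimes k})$. The natural map
$\cI_n^{\boxtimes k}\to\cO$ gives a morphism $\iota:\cK\to\cO$. Let
$\Sigma\subset\Gamma$ be the closed subset where $Z$ is not reduced, and let
$j:U\to\Xn\times\Xk$ be the inclusion of the complement of $\Sigma$.

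\begin{lem}\label{lem:open}
Over $U$, the morphism $\iota$ identifies $\cK$ with $\cK_{n,k}$.
\end{lem}

\begin{lem}\label{lem:depth}
The complex $\cK$ has no cohomology in positive degrees, and its local cohomology
sheaves $\mathcal H^i_\Sigma(\cK)$ vanish for $i\le1$.
\end{lem}

\begin{pf}{Proof of Theorem \ref{thm:inc}}
By Lemma \ref{lem:depth}, the map $\cK\to j_*j^*\cK$ is an isomorphism on
cohomology sheaves of degree $\le0$, and $\cK$ has no others. By Lemma
\ref{lem:open}, $\cK$ is therefore the sheaf $\mathrm R^0j_*(\cK_{n,k}|_U)$.
Since $\Sigma$ has codimension $\ge2$, this is the sheaf of functions vanishing on
$\Gamma\cap U$.

The set $\Gamma\cap U$ is dense in $\Gamma$. Indeed, let $x\in Z\cap W$. As $\Xi$
is flat over $\Xn$, the pair $(Z,x)$ is a limit of pairs $(Z_t,x_t)\in\Xi$ with
$Z_t$ reduced, and in a local chart we can translate the part of $W$ supported at
$x$ to $x_t$. Hence $\cK=\cK_{n,k}$, which is the first assertion. The second
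follows by exchanging $n$ and $k$, since the definition of $\Gamma$ is symmetric.
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:open}}
Formula \eqref{eq:inv} is local on $\Xn\times\Xk$, and we may check the statement
in the analytic topology near a point $(Z,W)\in U$. If $Z\cap W=\emptyset$, then
$\cI_n^{\boxtimes k}\to\cO$ is an isomorphism at all the points involved, and so
is $\iota$.

Otherwise $Z=\{x_1,\dots,x_n\}$ is reduced. Choose disjoint neighbourhoods
$U_1,\dots,U_s$ of the points of $Z\cup W$, with $x_i\in U_i$ for $i\le n$, and
let $k_i$ be the length of $W\cap U_i$. Then
\[
\prod_{i\le n}\bigl(U_i\times U_i^{[k_i]}\bigr)\times\prod_{i>n}U_i^{[k_i]}
\]
is a neighbourhood of $(Z,W)$. Over it, $B^k$ is induced from the
$\prod\fS_{k_i}$-space $\prod B^{k_i}$. On the corresponding open subset of
$\Xn\times X^k$, the object $\cI_n^{\boxtimes k}$ is the external product of the
$\cI_1^{\boxtimes k_i}$, $i\le n$, with structure sheaves. By \eqref{eq:inv} and
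(c), $\iota$ is the external product of the inclusions $\cI_{k_i}\subset\cO$,
$i\le n$, with identity maps. These are radical ideals in disjoint sets of
variables. Their tensor product is thus their intersection, which is the ideal of
$\Gamma$.
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:depth}}
Let $r(Z,W)$ be the length of the part of $W$ supported on $Z$. This function is
upper semicontinuous. The subscheme $\Xi$ is Cohen--Macaulay of codimension $2$,
so $\cI_n$ has projective dimension $1$ along $\Xi$ and is trivial elsewhere. If
$y\in X^k$ is an ordering of the cycle of $W$, then $\cI_n^{\boxtimes k}$ has
Tor-amplitude in $[-r(Z,W),0]$ near $(Z,y)$. Each operation in \eqref{eq:inv}
preserves this bound, because $\pi$ is finite and flat. So near $(Z,W)$ the object
$\cK$ is a complex of vector bundles in degrees $[-r(Z,W),0]$. This gives the
first assertion.

For $r\ge1$ let $\Sigma_r\subset\Sigma=\Sigma_1$ be the closed subset where
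$r(Z,W)\ge r$. For fixed $Z$, fact (d) shows that the $W$ with $r(Z,W)=r'\ge1$
form a family of dimension at most $(r'-1)+2(k-r')$. The condition that $Z$ be
non-reduced adds one to the codimension. Hence $\Sigma_r$ has codimension
$\ge r+2$.

On the complement of $\Sigma_{r+1}$, the local cohomology along $\Sigma_r$ of a
vector bundle therefore lies in degrees $\ge r+2$, and that of $\cK$ lies in
degrees $\ge2$. The local cohomology of $\cK$ along $\Sigma$ is an iterated
extension of direct images of these complexes. It too lies in degrees $\ge2$.
\end{pf}

\section{The passage from $\Xn$ to $\Xk\times\Xl$}\label{sec:passage}

Fix $0\le k\le l$. For a line bundle $A$ on $X$, let $\cD^A$ be the line bundle on
$\Xn$ obtained by descending $A^{\boxtimes n}$ to $\Sy^nX$ and pulling back. Let
$p$ be the projection of $\Xn\times\Xk\times\Xl$ onto the last two factors, and
put
\[
\cR^A_{k,l}=p_*\bigl(\cK_{n,k}^\vee\otimes\cK_{n,l}\otimes\cD^A\bigr)
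\in D(\Xk\times\Xl).
\]
We omit $A$ when it is trivial.

Suppose $l=k$, and let $\Theta:D(\Xk)\to D(\Xn)$ be the integral functor with
kernel $\cK_{n,k}$. The composite of $\Theta$ with its right adjoint has kernel
$\cR_{k,k}\otimes\mathrm{pr}_1^*\omega_{\Xk}[2k]$, and the unit of the adjunction
is induced by a morphism from $\cO_\Delta$ to this kernel \cite{CW}. We regard it
as a morphism
\[
\cO_\Delta^\vee=\cO_\Delta\otimes\omega_{\Xk}^{-1}[-2k]\longrightarrow\cR_{k,k}.
\]
The algebra $\HH^*(\Xn,\cO)$ acts on $\cR_{k,k}$, so we obtain a canonical
morphism
\[
\mathrm{can}:\HH^*(\Xn,\cO)\otimes\cO_\Delta^\vee\longrightarrow\cR_{k,k}.
\]
Let $\cC_{k,k}$ be its cone. For $l>k$ put $\cC_{k,l}=\cR_{k,l}$.

We say that a complex has \emph{amplitude $\ge n$} if its fibres have no
cohomology in degrees $<n$. On a smooth variety it is then locally a complex of
vector bundles in degrees $\ge n$.

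\begin{prop}\label{prop:cone}
\begin{itemize}
\item[\rm(i)] The complex $\cC_{k,l}$ has amplitude $\ge n$.
\item[\rm(ii)] If $p_g=0$ and $n\ge k+l+q$, then $\cC_{k,l}=0$.
\item[\rm(iii)] Let $X$ be a K3 or an abelian surface, put $g=k+q/2$, and suppose
$n\ge2g-1$. There is a graded subspace $C\subset\HH^*(\Xn,\cO)$, with Poincar\'e
polynomial $(1+t)^q(1+t^2+\dots+t^{2(n-g)})$, such that $\mathrm{can}$ restricts
to an isomorphism $C\otimes\cO_\Delta^\vee\simeq\cR_{k,k}$.
\end{itemize}
\end{prop}

The proof is a computation of fibres. For $W\in\Xk$ consider the Yoneda algebra
$\sE=\Ext^*(I_W,I_W)$. The identity and the trace split off $\HH^*(X,\cO)$. The
traceless part vanishes in degree $0$, and in degree $2$ by Serre duality. In
degree $1$ it classifies the deformations of $I_W$ with fixed determinant, and the
Kodaira--Spencer map identifies it with the tangent space $T_W$ of $\Xk$. Thus
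\begin{equation}\label{eq:split}
\sE=\HH^*(X,\cO)\oplus T_W[-1].
\end{equation}
We view $\Sy^n\sE$ as the algebra $(\sE^{\otimes n})^{\fS_n}$. For $v\in\sE$ we
write $\langle v\rangle=\sum_i1\otimes\dots\otimes v\otimes\dots\otimes1$, with
$v$ in the $i$-th place.

\begin{lem}\label{lem:fibre}
The fibre of $\cR^A_{k,l}$ at $(W,W')$ is $\Sy^n\Ext^*(I_W,I_{W'}\otimes A)$.
\end{lem}

\begin{lem}\label{lem:diag}
The fibre of $\mathrm{can}$ at $(W,W)$ is the algebra homomorphism
\begin{equation}\label{eq:alg}
\Sy^n\HH^*(X,\cO)\otimes\Lambda^*T_W\longrightarrow\Sy^n\sE
\end{equation}
which is the natural inclusion on the first factor and sends $v\in T_W$ to
$\langle v\rangle$.
\end{lem}

\begin{pf}{Proof of Proposition \ref{prop:cone}}
First consider a point $(W,W')$ with $W\ne W'$. Since $k\le l$, the scheme $W'$ is
not contained in $W$, so $\Hom(I_W,I_{W'})=0$. By Lemma \ref{lem:fibre} the fibre
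of $\cC_{k,l}$ lies in degrees $\ge n$. In cases (ii) and (iii) we also have
\[
\Ext^2(I_W,I_{W'})=\Hom(I_{W'},I_W\otimes\omega)^*=0.
\]
The fibre is then the $n$-th exterior power of $\Ext^1(I_W,I_{W'})$. By
Riemann--Roch this space has dimension $k+l-\chi(\cO_X)$, which is $k+l+q-1$ in
case (ii) and $2g-2$ in case (iii). In both cases it is less than $n$, so the
fibre is zero.

Now consider a point $(W,W)$. Let $\sE^+\subset\sE$ and
$\HH^+\subset\HH^*(X,\cO)$ be the parts of positive degree. By Lemma
\ref{lem:diag} the classes $\langle v\rangle$, $v\in\sE^+$, commute in the graded
sense. They define a homomorphism
\[
\varphi:\Sy(\sE^+)=\Sy(\HH^+)\otimes\Lambda^*T_W\longrightarrow\Sy^n\sE.
\]
For $j\le n$, the product $\langle v_1\rangle\cdots\langle v_j\rangle$ is a nonzero
multiple of the symmetrization of
$v_1\otimes\dots\otimes v_j\otimes1^{\otimes(n-j)}$, plus terms with fewer than $j$
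factors in $\sE^+$. Hence $\varphi$ maps $\Sy^{\le n}(\sE^+)$ bijectively onto
$\Sy^n\sE$. In the same way $\Sy^{\le n}(\HH^+)\simeq\Sy^n\HH^*(X,\cO)$.

So \eqref{eq:alg} is the restriction of $\varphi$ to
$\Sy^{\le n}(\HH^+)\otimes\Lambda^*T_W$. This space contains
$\Sy^{\le n}(\sE^+)$ and agrees with it in cohomological degrees $\le n$.
Therefore \eqref{eq:alg} is surjective, with kernel in degrees $\ge n+1$, and its
cone lies in degrees $\ge n$. This proves (i).

In case (ii), $\sE^+$ lies in degree $1$ and has dimension $2k+q\le n$. Then
$\Sy^{\le n}(\sE^+)=\Sy(\sE^+)$, and \eqref{eq:alg} is bijective.

In case (iii), the graded pieces of $\sE$ have dimensions $1,2g,1$. The product
$\sE^1\times\sE^1\to\sE^2$ is perfect by Serre duality, and alternating by the
graded symmetry of the trace. So $\sE$ is isomorphic to the cohomology algebra of
a smooth projective curve $M$ of genus $g$, and
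$\Sy^n\sE\simeq\HH^*(\Sy^nM,\CC)$; see \cite{Ma}. For $n\ge2g-1$, the Abel map
makes $\Sy^nM$ a $\mathbb P^{n-g}$-bundle over the Jacobian. The classes
$\langle v\rangle$, $v\in\sE^1$, are the degree one classes pulled back from the
Jacobian. If $\eta$ spans $\sE^2=\HH^2(X,\cO)$, then $\langle\eta\rangle$
restricts to a nonzero multiple of the hyperplane class. By the Leray--Hirsch
theorem, $\Sy^n\sE$ is a free module over
$\Lambda^*\sE^1=\Lambda^*\HH^1(X,\cO)\otimes\Lambda^*T_W$, with basis
$1,\langle\eta\rangle,\dots,\langle\eta\rangle^{n-g}$. Take for $C$ the span of the
products of these powers with $\Lambda^*\HH^1(X,\cO)$. It does not depend on $W$,
and $C\otimes\cO_\Delta^\vee\to\cR_{k,k}$ is an isomorphism on every fibre.
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:fibre}}
Let $\cK_W$ and $\cK_{W'}$ be the restrictions of $\cK_{n,k}$ and $\cK_{n,l}$ to
the copies of $\Xn$ over $W$ and $W'$. By base change the fibre is
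$\Ext^*(\cK_W,\cK_{W'}\otimes\cD^A)$. Theorem \ref{thm:inc} and the projection
formula give $\Phi_n(\cK_W)=I_W^{\boxtimes n}$ and
$\Phi_n(\cK_{W'}\otimes\cD^A)=(I_{W'}\otimes A)^{\boxtimes n}$. Since $\Phi_n$ is
an equivalence, the fibre is
$\Ext^*(I_W^{\boxtimes n},(I_{W'}\otimes A)^{\boxtimes n})^{\fS_n}$. The K\"unneth
formula concludes.
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:diag}}
Taking the fibre at $(W,W)$ amounts to evaluating the unit of the adjunction on
the skyscraper sheaf $\CC_W$ and applying $\Ext^*(\CC_W,-)$. The result is the
algebra homomorphism
\[
\Lambda^*T_W=\Ext^*(\CC_W,\CC_W)\longrightarrow\Ext^*(\cK_W,\cK_W)
\]
induced by $\Theta$. The functor $\Phi_n\Theta$ has kernel the flat family
$\cI_k^{\boxtimes n}$. In degree $1$ it therefore induces the Kodaira--Spencer map
of this family \cite[Lemma 4.4]{Br}, which is $v\mapsto\langle v\rangle$ by the
Leibniz rule. Finally, the classes in $\HH^*(\Xn,\cO)$ come from $\Sy^nX$, and
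$\Phi_n$ is linear over $\Sy^nX$. So they act through the natural inclusion
$\Sy^n\HH^*(X,\cO)\subset\Sy^n\sE$.
\end{pf}

\section{The computation of
$\HH^*(\Xn,T^{\otimes a}\otimes\Omega^{\otimes b})$}\label{sec:main}

We now return from $\Xk\times\Xl$ to $X^k\times X^l$. For a vector bundle $F$ on
$X$, define two complexes on $\Xn$ by direct image from $\Xn\times X$:
\[
\bT(F)=\mathrm{pr}_{1*}(\cI_n^\vee\otimes\cI_n\otimes F),\qquad
\bI(F)=\mathrm{pr}_{1*}(\cI_n\otimes F).
\]
The family version of \eqref{eq:split} and relative Serre duality give
\begin{equation}\label{eq:TT}
\bT(\cO)\simeq\bigl(\HH^*(X,\cO)\otimes\cO\bigr)\oplus T[-1],\qquad
\bT(\omega)\simeq\bigl(\HH^*(X,\omega)\otimes\cO\bigr)\oplus\Omega[-1].
\end{equation}
Put $\bT^{a,b}=\bT(\cO)^{\otimes a}\otimes\bT(\omega)^{\otimes b}$ and $k=a+b$. The
counterparts of \eqref{eq:H} and \eqref{eq:W} for this complex are
\[
\widetilde\sH_{c,r}=\bigoplus_{p=0}^2\HH^*(X,\Omega_X^p\otimes\omega^{-r})[p-2c],
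\qquad
\widetilde\sW^{a,b}=\bigoplus_{\sigma\in\fS_k}\bigotimes_z\widetilde\sH_{c(z),r(z)}.
\]
The group $\fS_a\times\fS_b$ acts on $\widetilde\sW^{a,b}$ by conjugation and the
Koszul sign rule, with no twist by the signature. Note that
\begin{equation}\label{eq:tilde}
\widetilde\sH_{1,r}=\HH^*(X,\omega^{1-r})\oplus\sH_{1,r}[-1],\qquad
\widetilde\sH_{c,r}=\sH_{c,r}[-c]\quad(c\ge2).
\end{equation}

Let $F_1,\dots,F_m$ be vector bundles on $X$, with $m\ge0$, and put $l=k+m$. Let
$\gamma:X^l\to X^k\times X^l$ be the graph of the projection onto the first $k$
factors, and let
\[
G=\cO^{\boxtimes a}\boxtimes\omega^{\boxtimes b}\boxtimes
F_1\boxtimes\dots\boxtimes F_m,
\]
a vector bundle on $X^l$. For $\cM\in D(\Xk\times\Xl)$ define
\begin{align*}
\Psi(\cM)&=(\rho\times\rho)_*\bigl((\pi\times\pi)^*\cM\otimes
\mathrm{pr}_1^*\omega_\rho\bigr),\\
\tau(\cM)&=\RG\bigl(X^k\times X^l,\Psi(\cM)\otimes\gamma_*G\bigr).
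\end{align*}
Then $\tau$ is an exact functor with values in complexes of representations of
$\fS_a\times\fS_b$. We need three of its properties.

\begin{lem}\label{lem:tauR}
There is an equivariant isomorphism
\[
\tau(\cR^A_{k,l})\simeq
\RG\bigl(\Xn,\bT^{a,b}\otimes\bI(F_1)\otimes\dots\otimes\bI(F_m)\otimes\cD^A\bigr).
\]
\end{lem}

\begin{lem}\label{lem:tauC}
If $\cM$ has amplitude $\ge n$, then $\tau(\cM)$ has no cohomology in degrees $<n$.
\end{lem}

\begin{lem}\label{lem:tauD}
For $m=0$, the cohomology of $\tau(\cO_\Delta^\vee)$ is $\widetilde\sW^{a,b}$, as a
graded representation.
\end{lem}

\begin{pf}{Proof of Theorems \ref{thm:stable} and \ref{thm:pg}}
Take $m=0$ and apply $\tau$ to $\mathrm{can}$. By Lemmas \ref{lem:tauR} and
\ref{lem:tauD} we get an equivariant map
\begin{equation}\label{eq:big}
\HH^*(\Xn,\cO)\otimes\widetilde\sW^{a,b}\longrightarrow\HH^*(\Xn,\bT^{a,b}).
\end{equation}
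By Proposition \ref{prop:cone}(i) and Lemma \ref{lem:tauC} it is bijective in
degrees $<n$. By Proposition \ref{prop:cone}(ii) it is bijective in all degrees if
$p_g=0$ and $n\ge2k+q$.

It remains to remove the constant summands of \eqref{eq:TT}. Let $R(-)$ denote the
Grothendieck group of representations. Give
$\prod_{a,b\ge0}R(\fS_a\times\fS_b)[t]$ the induction product, and let $t$ record
the degree. In this ring consider the elements
\begin{align*}
P&=\sum_{a,b}\bigl[\HH^*(\Xn,(T[-1])^{\otimes a}\otimes(\Omega[-1])^{\otimes b})\bigr],
\qquad Q=\sum_{a,b}\bigl[\sW^{a,b}[-a-b]\bigr],\\
e&=\sum_{a,b}\bigl[\HH^*(X,\cO)^{\otimes a}\otimes\HH^*(X,\omega)^{\otimes b}\bigr].
\end{align*}
In $Q$ we use the action described after \eqref{eq:W}, before the twist by the
signature. Expanding the tensor products by \eqref{eq:TT} and \eqref{eq:tilde}
gives
\[
\sum_{a,b}[\HH^*(\Xn,\bT^{a,b})]=eP,\qquad\sum_{a,b}[\widetilde\sW^{a,b}]=eQ.
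\]
So \eqref{eq:big} shows that $eP\equiv[\HH^*(\Xn,\cO)]\,eQ$ modulo $t^n$. If
$p_g=0$, the same congruence holds modulo the ideal of components with
$2(a+b)+q>n$. The component $(0,0)$ of $e$ is $1$, so $e$ is invertible and can be
cancelled from both congruences.

Finally, $(T[-1])^{\otimes a}\otimes(\Omega[-1])^{\otimes b}$ is
$T^{\otimes a}\otimes\Omega^{\otimes b}[-k]$ with the permutation action twisted by
the signature. This gives both theorems.
\end{pf}

\begin{pf}{Proof of Corollary \ref{cor:sym}}
We take $\fS_k$-invariants in $\sW^{k,0}$; the case of $\sW^{0,k}$ is identical. A
permutation with $m_c$ cycles of length $c$ has centralizer
$\prod_c(\mathbb Z/c)\wr\fS_{m_c}$. A generator of $\mathbb Z/c$ acts on the
corresponding summand by its signature $(-1)^{c-1}$, so there are no invariants
unless all cycles are odd. For odd $c$, the group $\fS_{m_c}$ acts by the Koszul
rule for $\sH_{c,c}[-c]$, twisted by the signature. This is the Koszul rule for
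$\sH_{c,c}$, and the invariants are $\Sy^{m_c}\sH_{c,c}$.
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:tauR}}
Theorem \ref{thm:inc} and Grothendieck duality for $\rho$ give equivariant
isomorphisms
\[
\cI_n^{\boxtimes l}\simeq\rho_*\pi^*\cK_{n,l},\qquad
(\cI_n^{\boxtimes k})^\vee\simeq\rho_*(\pi^*\cK_{n,k}^\vee\otimes\omega_\rho).
\]
By base change and the projection formula, $\Psi(\cR^A_{k,l})$ is thus the direct
image of $(\cI_n^{\boxtimes k})^\vee\otimes\cI_n^{\boxtimes l}\otimes\cD^A$ from
$\Xn\times X^k\times X^l$ to $X^k\times X^l$. Restricting along $\gamma$, we see
that $\tau(\cR^A_{k,l})$ is the cohomology on $\Xn\times X^l$ of
\[
\bigl((\cI_n^\vee\otimes\cI_n)^{\boxtimes k}\boxtimes\cI_n^{\boxtimes m}\bigr)
\otimes G\otimes\cD^A,
\]
where the box products are taken over $\Xn$. Now push forward to $\Xn$ and apply
the K\"unneth formula.
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:tauC}}
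By the projection formula,
\[
\tau(\cM)=\RG\bigl(B^k\times B^l,\ (\pi\times\pi)^*\cM\otimes
\mathrm{pr}_1^*\omega_\rho\otimes(\rho\times\rho)^*\gamma_*G\bigr).
\]
It suffices to show that the derived inverse image $(\rho\times\rho)^*\gamma_*G$ is
a sheaf. The image of $\gamma$ is locally cut out by a regular sequence of length
$2k$, and $B^k\times B^l$ is Cohen--Macaulay of dimension $2k+2l$. So it suffices
to show that $B^k\times_{X^k}B^l$ has dimension at most $2l$.

The points $y\in X^l$ whose coordinates take exactly $s$ values form a set of
dimension $2s$. By (d), the fibre of $B^l$ over such a point has dimension $l-s$.
The first $k$ coordinates take $s'\ge s-m$ values, so the corresponding fibre of
$B^k$ has dimension $k-s'\le l-s$. The total is at most $2s+2(l-s)=2l$.
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:tauD}}
Since $\pi$ is flat, $(\pi\times\pi)^*\cO_\Delta$ is the structure sheaf of
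$B^k\times_{\Xk}B^k$. We have
$\omega_\rho\otimes\pi^*\omega_{\Xk}^{-1}=\omega_\pi\otimes\rho^*\omega_{X^k}^{-1}$,
so
\[
\Psi(\cO_\Delta^\vee)=\mathcal N\otimes\mathrm{pr}_1^*\omega_{X^k}^{-1}[-2k],\qquad
\mathcal N=(\rho\times\rho)_*\bigl(\cO_{B^k\times_{\Xk}B^k}\otimes
\mathrm{pr}_1^*\omega_\pi\bigr).
\]
By \eqref{eq:inv}, $\mathcal N$ is the $\fS_k\times\fS_k$-equivariant kernel of
$\Phi_k\Phi_k^{-1}$. The kernel of an equivalence is unique \cite{Ka}. Hence
$\mathcal N$ is the kernel $\bigoplus_\sigma\cO_{\Delta_\sigma}$ of the identity,
where $\Delta_\sigma\subset X^k\times X^k$ is the graph of $\sigma$. Thus
\[
\tau(\cO_\Delta^\vee)=\bigoplus_{\sigma\in\fS_k}
\RG\bigl(X^k,\gamma^*\cO_{\Delta_\sigma}\otimes G\otimes\omega_{X^k}^{-1}\bigr)[-2k],
\]
and $\fS_a\times\fS_b$ permutes the summands by conjugation. As $\dim X$ is even,
$\omega_{X^k}=\omega^{\boxtimes k}$ equivariantly. By the K\"unneth formula each
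summand is a tensor product over the cycles of $\sigma$, and the factors are
permuted with the Koszul sign rule.

We are reduced to a single cycle of length $c$, with $r$ elements $\le a$. This is
the computation behind the orbifold Hochschild--Kostant--Rosenberg theorem
\cite{ACH}. On $X^c$, the complex $\gamma^*\cO_{\Delta_\sigma}$ is the tensor
product of the $c$ inverse images of the diagonal of $X\times X$ under the maps
$(y_1,y_2),\dots,(y_{c-1},y_c),(y_c,y_1)$. The first $c-1$ meet transversally along
the small diagonal $X$. On it the last one restricts to
$\bigoplus_p\Omega_X^p[p]$, by the Hochschild--Kostant--Rosenberg theorem. The
bundle $G\otimes\omega_{X^c}^{-1}$ restricts to $\omega^{-r}$. So the cohomology is
$\widetilde\sH_{c,r}$.

It remains to see that a rotation of the cycle which lies in $\fS_a\times\fS_b$
acts trivially. The cohomology sheaves of $\gamma^*\cO_{\Delta_\sigma}$ are the
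exterior powers of $\ker(1-\sigma)\subset\Omega_{X^c}|_X$, and the rotation acts
trivially on them. It also acts trivially on $(G\otimes\omega_{X^c}^{-1})|_X$,
since it permutes equal line bundles. Its action on the hypercohomology is
therefore unipotent. Being of finite order, it is trivial.
\end{pf}

\section{The computation of $\HH^*(Y,\Sy_\lambda T_Y)$}\label{sec:hk}

This section proves Theorem \ref{thm:hk}. We first reduce to Beauville's examples.

\begin{lem}\label{lem:def}
The numbers $\dim\HH^i(Y,\Sy_\lambda T_Y)$ are the same for deformation equivalent
compact hyperk\"ahler manifolds.
\end{lem}

\begin{pf}{Proof}
For any hyperk\"ahler metric, the Levi-Civita connection makes $\Sy_\lambda T_Y$ a
hyperholomorphic bundle. On each other member $Y'$ of the twistor family it induces
the bundle $\Sy_\lambda T_{Y'}$. Verbitsky proved that the cohomology groups of a
hyperholomorphic bundle have the same dimensions on all members of the twistor
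family \cite{V1}, and that deformation equivalent hyperk\"ahler manifolds are
joined by a chain of twistor families \cite{V2}.
\end{pf}

So we may assume that $Y=\Xn$ with $X$ a K3 surface, or that $X$ is abelian and $Y$
is the fibre over $0$ of the sum map $X^{[n+1]}\to X$. Let $\mathsf U$ be a graded
space with Poincar\'e polynomial $1+t^2$ in the first case and $1+4t+t^2$ in the
second. Write $\widetilde\sW^k=\widetilde\sW^{k,0}$.

\begin{lem}\label{lem:hk}
In the range of Theorem \ref{thm:hk}, we have in $R(\fS_k)[t]$
\[
\bigl[\HH^*\bigl(Y,((\mathsf U\otimes\cO)\oplus T_Y[-1])^{\otimes k}\bigr)\bigr]=
\frac{1-t^{2(n-k+1)}}{1-t^2}\,[\widetilde\sW^k].
\]
\end{lem}

\begin{pf}{Proof of Theorem \ref{thm:hk}}
We work in $\prod_{k\ge0}R(\fS_k)[t,t^{-1}]$ with the induction product, modulo the
ideal of components for which $k$ is too large for the theorem. As in Section
\ref{sec:main}, put
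\[
P=\sum_k[\HH^*(Y,(T_Y[-1])^{\otimes k})],\qquad Q=\sum_k[\sW^k[-k]],\qquad
e=\sum_k[\mathsf U^{\otimes k}].
\]
The Poincar\'e polynomial of $\widetilde\sH_{c,c}$ is $t^{2c-2}(1+22t^2+t^4)$ for a
K3 surface and $t^{2c-2}(1+t)^4$ for an abelian surface. For $c\ge2$ this is
$t^ch_c$. For $c=1$ it is $th_1$ plus the Poincar\'e polynomial of $\mathsf U$.
Hence $\sum_k[\widetilde\sW^k]=eQ$.

Let $*$ be the ring automorphism given on the $k$-th component by
$f(t)\mapsto t^{2k}f(t^{-1})$. The space $\mathsf U$ is symmetric about degree $1$,
and $\widetilde\sH_{c,c}$ is symmetric about degree $2c$. These symmetries preserve
the parity of the degree, hence the Koszul signs. Therefore $e^*=e$ and
$[\widetilde\sW^k]^*=t^{-2k}[\widetilde\sW^k]$. Lemma \ref{lem:hk} now reads
\[
(1-t^2)\,eP=eQ-t^{2n+2}(eQ)^*=e\,(Q-t^{2n+2}Q^*).
\]
Cancel $e$. In the $k$-th component, divide by $t^k$, twist by the signature, and
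take the multiplicity of $\lambda$. This is the stated formula.
\end{pf}

\begin{pf}{Proof of Lemma \ref{lem:hk}}
In the K3 case the left side is the class of $\HH^*(\Xn,\bT^{k,0})$. Apply $\tau$
to the isomorphism of Proposition \ref{prop:cone}(iii), with $g=k$, and use Lemmas
\ref{lem:tauR} and \ref{lem:tauD}.

In the abelian case we use the previous sections with $n+1$ in place of $n$. The
translation map $\nu:Y\times X\to X^{[n+1]}$ is the base change of multiplication
by $n+1$ along the sum map \cite{Be}. It is \'etale, so
$\nu^*T=T_Y\oplus\cO^{\oplus2}$, and \eqref{eq:TT} gives
$\nu^*\bT(\cO)=(\mathsf U\otimes\cO)\oplus T_Y[-1]$. The inverse image of
$A\in\mathrm{Pic}^0(X)$ under the sum map is $\cD^A$. Hence
$\nu_*\cO=\bigoplus_A\cD^A$, where $A$ runs over the $(n+1)$-torsion of
$\mathrm{Pic}^0(X)$. By Lemma \ref{lem:tauR},
\[
\RG\bigl(Y,((\mathsf U\otimes\cO)\oplus T_Y[-1])^{\otimes k}\bigr)\otimes\HH^*(X,\cO)
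\simeq\bigoplus_A\tau(\cR^A_{k,k}).
\]
If $A$ is nontrivial, $\Ext^*(I_W,I_{W'}\otimes A)$ lies in degree $1$ and has
dimension $2k<n+1$. So $\cR^A_{k,k}=0$ by Lemma \ref{lem:fibre}. For trivial $A$,
Proposition \ref{prop:cone}(iii) applies with $g=k+1$, because $n+1\ge2k+1$. The
right side therefore has class
$(1+t)^2(1+t^2+\dots+t^{2(n-k)})[\widetilde\sW^k]$. Divide by $(1+t)^2$.
\end{pf}

\begin{pf}{Proof of Corollary \ref{cor:parity}}
By Lemma \ref{lem:def} we may take $Y=\Xn$ with $X$ a K3 surface. Then
$\sW^k=\sW^{k,0}$. Every exponent in $h_c$ has the parity of $c$, so $\sW^k$ lies
in degrees of the parity of $k$. Since $\HH^*(Y,\cO)$ is even, the vanishing follows
from Theorem \ref{thm:hk} if $n\ge2k-1$, and from Theorem \ref{thm:stable} if
$n>i+k$. For the last assertion take $k=2j$ and use $T_Y\simeq\Omega_Y$.
\end{pf}

\section{Tautological coefficients, and the case of general $n$}\label{sec:taut}

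\begin{pf}{Proof of Theorem \ref{thm:taut}}
The exact sequence $0\to\cI_n\to\cO\to\cO_\Xi\to0$ gives exact triangles
\[
\HH^*(X,F_j)\otimes\cO\longrightarrow F_j^{[n]}\longrightarrow\bI(F_j)[1].
\]
The map of the theorem is induced by the tensor product of $V$ with the first
arrows. The cone of this tensor product is an iterated extension of the complexes
\begin{equation}\label{eq:J}
V\otimes\bigotimes_{j\in J}\bI(F_j)[1]\otimes\bigotimes_{j\notin J}\HH^*(X,F_j),
\qquad\emptyset\ne J\subset\{1,\dots,m\}.
\end{equation}
By \eqref{eq:TT}, $V[-k]$ is a direct summand of $\bT^{a,b}$. Apply Lemma
\ref{lem:tauR} to the bundles $F_j$, $j\in J$, with $l=k+|J|>k$. By Proposition
\ref{prop:cone}(i) and Lemma \ref{lem:tauC}, the complex \eqref{eq:J} has no
hypercohomology in degrees $<n-k-|J|$. By Proposition \ref{prop:cone}(ii) it has
none at all if $p_g=0$ and $n\ge2k+|J|+q$. Since $|J|\le m$, the theorem follows.
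\end{pf}

\begin{rem}\label{rem:range}{\rm
Some bound on $n$ is necessary. By the formula of \cite{GS}, the Hodge number
$h^{k,k}(\Xn)$ is a nondecreasing function of $n$, and it increases strictly from
$n=2k-1$ to $n=2k$. So \eqref{eq:main} can fail when $i+a+b=n+1$.

In the $K3^{[n]}$ case, $Q_{(1,1)}=1+253t^2+22t^4+t^6$. For $n=3$, Theorem
\ref{thm:hk} gives $1+253t^2+253t^4+t^6$, which agrees with the known Hodge numbers
$h^{2,i}$. For $n=2$ the same expression would give $231t^2$, which misses the
symplectic form. So the bound $n\ge2k-1$ is sharp for $k=2$.}
\end{rem}

\begin{rem}{\rm
For all $X$ and all $n$, the cone of the map \eqref{eq:big} is $\tau(\cC_{k,k})$,
and the fibres of $\cC_{k,k}$ are given by Lemmas \ref{lem:fibre} and
\ref{lem:diag}. Outside the ranges above, this complex can be nonzero away from the
diagonal. This happens when $n$ is small compared with $k$, and for every $n$ when
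$k\ge1$ and $X$ has a nonzero effective canonical divisor. We have not computed
$\tau(\cC_{k,k})$ in these cases.}
\end{rem}

\begin{thebibliography}{BFK}\small

\bibitem[Ad]{Ad} N. Addington, New derived symmetries of some hyperk\"ahler
varieties, Algebr. Geom. 3 (2016).

\bibitem[Ar]{Ar} N. Arbesfeld, K-theoretic Donaldson--Thomas theory and the Hilbert
scheme of points on a surface, Algebr. Geom. 8 (2021).

\bibitem[ACH]{ACH} D. Arinkin, A. C\u ald\u araru, M. Hablicsek, Formality of
derived intersections and the orbifold HKR isomorphism, J. Algebra 540 (2019).

\bibitem[Be]{Be} A. Beauville, Vari\'et\'es k\"ahleriennes dont la premi\`ere classe
de Chern est nulle, J. Differential Geom. 18 (1983).

\bibitem[BFK]{BFK} P. Belmans, L. Fu, A. Krug, Hochschild cohomology of Hilbert
schemes of points on surfaces, arXiv:2309.06244.

\bibitem[BFR]{BFR} P. Belmans, L. Fu, T. Raedschelders, Hilbert squares: derived
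categories and deformations, Selecta Math. 25 (2019).

\bibitem[Bo]{Bo} A. Bottini, The tangent bundle of a generalized Kummer fourfold is
obstructed, arXiv:2608.24860.

\bibitem[Bri]{Bri} J. Brian\c con, Description de $\mathrm{Hilb}^n\CC\{x,y\}$,
Invent. Math. 41 (1977).

\bibitem[Br]{Br} T. Bridgeland, Equivalences of triangulated categories and
Fourier--Mukai transforms, Bull. London Math. Soc. 31 (1999).

\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, The McKay correspondence as an
equivalence of derived categories, J. Amer. Math. Soc. 14 (2001).

\bibitem[CW]{CW} A. C\u ald\u araru, S. Willerton, The Mukai pairing, I: a
categorical approach, New York J. Math. 16 (2010).

\bibitem[D1]{D1} G. Danila, Sur la cohomologie d'un fibr\'e tautologique sur le
sch\'ema de Hilbert d'une surface, J. Algebraic Geom. 10 (2001).

\bibitem[D2]{D2} G. Danila, Sur la cohomologie de la puissance sym\'etrique du
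fibr\'e tautologique sur le sch\'ema de Hilbert ponctuel d'une surface, arXiv
preprint, April 2001.

\bibitem[Fo]{Fo} J. Fogarty, Algebraic families on an algebraic surface, Amer. J.
Math. 90 (1968).

\bibitem[Fu]{Fu} L. Fu, Twisted Hodge groups and deformation theory of Hilbert
schemes of points on surfaces via Hodge modules, arXiv:2412.09975.

\bibitem[GHT]{GHT} A. Garsia, M. Haiman, G. Tesler, Explicit plethystic formulas for
Macdonald $q,t$-Kostka coefficients, S\'em. Lothar. Combin. 42 (1999).

\bibitem[Ga]{Ga} V. Gavran, Tangent bundle of a manifold of $K3^{[2]}$-type is
rigid, arXiv:2103.13522.

\bibitem[GS]{GS} L. G\"ottsche, W. Soergel, Perverse sheaves and the cohomology of
Hilbert schemes of smooth algebraic surfaces, Math. Ann. 296 (1993).

\bibitem[H1]{H1} M. Haiman, Hilbert schemes, polygraphs and the Macdonald positivity
conjecture, J. Amer. Math. Soc. 14 (2001).

\bibitem[H2]{H2} M. Haiman, Vanishing theorems and character formulas for the
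Hilbert scheme of points in the plane, Invent. Math. 149 (2002).

\bibitem[Ka]{Ka} Y. Kawamata, Equivalences of derived categories of sheaves on
smooth stacks, Amer. J. Math. 126 (2004).

\bibitem[K1]{K1} A. Krug, Tensor products of tautological bundles under the
Bridgeland--King--Reid--Haiman equivalence, arXiv:1211.1640.

\bibitem[K2]{K2} A. Krug, Embeddings of derived categories of moduli spaces into
symmetric powers, arXiv:2610.10708.

\bibitem[KS]{KS} A. Krug, P. Sosna, On the derived category of the Hilbert scheme of
points on an Enriques surface, Selecta Math. 21 (2015).

\bibitem[Ma]{Ma} I. G. Macdonald, Symmetric products of an algebraic curve, Topology
1 (1962).

\bibitem[MM]{MM} E. Markman, S. Mehrotra, Integral transforms and deformations of K3
surfaces, arXiv:1507.03108.

\bibitem[Me]{Me} C. Meachan, Derived autoequivalences of generalised Kummer
varieties, Math. Res. Lett. 22 (2015).

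\bibitem[Sc]{Sc} L. Scala, Cohomology of the Hilbert scheme of points on a surface
with values in representations of tautological bundles, Duke Math. J. 150 (2009).

\bibitem[V1]{V1} M. Verbitsky, Hyperholomorphic bundles over a hyperk\"ahler
manifold, J. Algebraic Geom. 5 (1996).

\bibitem[V2]{V2} M. Verbitsky, Cohomology of compact hyperk\"ahler manifolds and its
applications, Geom. Funct. Anal. 6 (1996).

\end{thebibliography}
\end{document}
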